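\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmL}{\mathrm L}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\alo}{\mathrm a_{\mathrm{lo}}}
\newcommand{\aup}{\mathrm a_{\mathrm{up}}}
\newcommand{\ubar}{\overline u_\pm}
\newcommand{\STEP}[1]{\medskip\noindent\underline{\em #1}}

\begin{document}

\title{Similarity profiles for monotone\\ diffusion systems via shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
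We give an elementary proof of the theorem of Mielke and Schindler on existence, uniqueness, and estimates of similarity profiles for monotone diffusion systems on the real line. An initial value problem and a coercive map on $\R^{2m}$ replace the theory of maximal monotone operators. The proof yields numerical constants and shows that existence and uniqueness need no nondegeneracy condition.
\end{abstract}

\section{Introduction}
\label{se:intro}

If a diffusion process on the real line is fed by two different states at $x=\pm\infty$, the transition between them typically widens like $t^{1/2}$ and takes on a fixed shape. We are interested in this shape for the system
\[
u_t=\big(A(u)\big)_{xx}\quad\text{for }t>0,\ x\in\R,\qquad u(t,\pm\infty)=U_\pm,
\]
with a monotone map $A:\R^m\to\R^m$. The ansatz $u(t,x)=U(y)$ with $y=x/(t{+}1)^{1/2}$ leads to the \emph{profile equation}
\begin{equation}
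\label{eq:Profile}
\big(A(U)\big)''+\frac y2\,U'=0\ \text{ on }\R,\qquad U(\pm\infty)=U_\pm .
\end{equation}

The main theorem of Mielke and Schindler \cite[Sec.\,2]{MiS23} provides a unique weak solution of \eqref{eq:Profile}, together with bounds that are linear in $\Delta_\pm:=|U_+{-}U_-|$. Their proof extends the scalar argument of Gallay and Mielke \cite[Thm.\,3.1]{GaM98}. It subtracts a smooth interpolant of $U_\pm$, passes to an unbounded operator from $\rmH^1$ to $\rmH^{-1}$, and applies four results on maximal monotone operators: two criteria for maximality, the sum theorem, and the surjectivity theorem. We know of no other proof for systems. The ODE methods in \cite{Sha73,vDP77} and the variational approach in \cite{Pan22} concern $m=1$.

Our goal is to show that shooting from $y=0$ works for every $m$. Let $A$ be strongly monotone, and prescribe $U$ and its flux $q=(A(U))'$ at the origin. The solution then has some limits $L_\pm$ at $\pm\infty$, and integrating by parts on each half-line separately gives
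\begin{equation}
\label{eq:I.Key}
q(0)\cdot(L_+{-}L_-)=\int_\R q\cdot U'\dd y
+\frac14\int_{-\infty}^0\!|U{-}L_-|^2\dd y+\frac14\int_0^\infty\!|U{-}L_+|^2\dd y .
\end{equation}
This identity makes the map $(U(0),q(0))\mapsto(L_-,\mu(L_+{-}L_-))$ coercive for large $\mu$, so it is onto by Brouwer's fixed point theorem. The same product rule gives the a priori estimates, without an interpolant, and also uniqueness. The degenerate case follows from the flux bound by the Arzel\`a--Ascoli theorem. In contrast to \cite{MiS23}, this limit needs neither uniform decay at infinity nor convergence of energies, and hence it works for all monotone Lipschitz maps $A\in\rmC^1$.

From \cite{GaM98,MiS23} we retain the use of a primitive $v$ of the profile and of the multipliers $v$ and $v'$. The differential inequality for $|q|^2$ and the regularization $A+\varepsilon\,\mathrm{id}$, combined with Minty's trick \cite{Min62}, are also taken from \cite{MiS23}. Dissipation inequalities have been combined with finite-dimensional topology in other problems, see \cite{Sev85} for hyperbolic Riemann problems and \cite[Sec.\,2.4]{MeZ21} for a shooting map for viscous steady states on an interval.

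Section \ref{se:Shooting} states the theorem and proves existence, uniqueness, the estimates, and the integral relations. Section \ref{se:Regular} treats regularity. Section \ref{se:Compare} translates the result into the formulation of \cite{MiS23} and explains how two details of that formulation have to be read.

\section{Construction of vector-valued profiles}
\label{se:Shooting}

We write $\|\cdot\|$ for the norm of $\rmL^2(\R;\R^m)$ and set $\ubar(y)=U_\pm$ for $\pm y>0$. As in \cite{MiS23}, a \emph{stationary profile} is a function $U$ such that
\begin{equation}
\label{eq:Weak}
U=\ubar+v'\ \text{ with }v\in\rmH^1(\R;\R^m)\quad\text{and}\quad
\big(A(U)\big)''+\frac y2\,U'=0\ \text{ in distributions}.
\end{equation}
Its flux is the distributional derivative $q=(A(U))'$, which equals $\rmD A(U)U'$ if $U\in\rmH^1_\loc$.

\begin{theorem}[Existence and properties of profiles]
\label{th:Main}
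Let $A\in\rmC^1(\R^m;\R^m)$, $\aup>0$, and $\alo,\delta\geq0$ be such that, for all $u,w\in\R^m$,
\begin{subequations}
\label{eq:Cond}
\begin{align}
\label{eq:Cond.a}
|A(u){-}A(w)|&\leq\aup|u{-}w|,\\
\label{eq:Cond.b}
\big(A(u){-}A(w)\big)\cdot(u{-}w)&\geq\alo|u{-}w|^2,\\
\label{eq:Cond.c}
w\cdot\rmD A(u)w&\geq\delta\,|\rmD A(u)w|^2 .
\end{align}
\end{subequations}
Then every pair $U_-,U_+\in\R^m$ has exactly one stationary profile $U=\ubar+v'$, and the following holds.

\smallskip\noindent
{\rm(a)} With the first term omitted if $\alo=0$, we have
\begin{gather}
\label{eq:Apriori}
\alo\|U'\|^2+\|U{-}\ubar\|^2+\frac1{\aup}\|v\|^2\leq7\,\aup^{1/2}\Delta_\pm^2,\\
\label{eq:Flux}
\max\big\{|q(y)|,\tfrac12|v(y)|\big\}\leq\aup^{1/2}\Delta_\pm\,\ee^{-\delta y^2/4}\quad\text{for }y\in\R .
\end{gather}
{\rm(b)} If $\alo+\delta>0$, then
\[
\int_\R(U{-}\ubar)\dd y=0\qquad\text{and}\qquad\int_\R y\,(\ubar{-}U)\dd y=A(U_+)-A(U_-).
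\]
{\rm(c)} The profile has a representative for which $A\circ U$ is continuous; fix one. If $A\in\rmC^k$ with $k\geq1$ and $\rmD A(U(y))$ is invertible for all $y\in\R$, then $U\in\BC^0\cap\rmC^k$. If in addition $\rmD A(U_\pm)$ are invertible and $\alo+\delta>0$, then $U\in\BC^k(\R;\R^m)$.
\end{theorem}

In \cite{MiS23} the condition $\alo+\delta>0$ is imposed for the whole theorem. Before starting the proof, we record the standard facts on which it rests.

\begin{lemma}[Three elementary tools]
\label{le:Tools}
{\rm(i)} A continuous map $F:\R^n\to\R^n$ with $F(x)\cdot x/|x|\to\infty$ for $|x|\to\infty$ is onto.

\smallskip\noindent
{\rm(ii)} If $A$ is continuous and monotone, then $A(u)=z$ holds if and only if $(z{-}A(c))\cdot(u{-}c)\geq0$ for all $c\in\R^m$. In particular, the fibers $A^{-1}(\{z\})$ are convex.

\smallskip\noindent
{\rm(iii)} If $\lambda\in\R$ and $f,w\in\rmH^1_\loc$ satisfy $f'+\frac y2w'=\lambda w$ on an interval, then
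\begin{equation}
\label{eq:Product}
\Big(f\cdot w+\frac y4|w|^2\Big)'=f\cdot w'+\Big(\lambda+\frac14\Big)|w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) If $F$ omits $p$, then by Brouwer's theorem the self-map $x\mapsto r(p{-}F(x))/|p{-}F(x)|$ of the ball $\{|x|\leq r\}$ has a fixed point. There $|x|=r$ and $F(x)\cdot x<p\cdot x$, which is impossible for large $r$ (cf.\ \cite[Sec.\,9.1]{Eva10}).
(ii) One direction is monotonicity. For the other, take $c=u+t(z{-}A(u))$, divide by $t>0$, and let $t\to0$. This is Minty's trick.
(iii) This is the product rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}, except for {\rm(c)}]
By \eqref{eq:Cond.a} and \eqref{eq:Cond.b}, condition \eqref{eq:Cond.c} remains true if $\delta$ is increased to $\max\{\delta,\alo/\aup^2\}$. Hence we may assume $\delta>0$ whenever $\alo>0$.

\STEP{Step 1. Shooting for $\alo>0$:}
By Lemma \ref{le:Tools}(i), \eqref{eq:Cond.b}, and the inverse function theorem, $A$ is bijective, and $A^{-1}$ is globally Lipschitz and $\rmC^1$. Thus, for $(u_0,q_0)\in\R^{2m}$ the initial value problem
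\[
W'=A^{-1}(z),\quad 2z'=W-yA^{-1}(z),\qquad z(0)=A(u_0),\quad W(0)=2q_0
\]
has a unique solution on $\R$, which depends continuously on $(u_0,q_0)$. The functions $U:=A^{-1}(z)$ and $q:=z'=\rmD A(U)U'$ are $\rmC^1$ and satisfy
\[
q'+\frac y2\,U'=0,\qquad U(0)=u_0,\qquad q(0)=q_0 .
\]
From \eqref{eq:Cond} we get $|U'|\leq|q|/\alo$ and $\delta|q|^2\leq q\cdot U'\leq|q|^2/\alo$. Since $(|q|^2)'=-y\,q\cdot U'$, it follows that
\begin{equation}
\label{eq:Gauss}
|q_0|\,\ee^{-y^2/(4\alo)}\leq|q(y)|\leq|q_0|\,\ee^{-\delta y^2/4}\quad\text{for }y\in\R .
\end{equation}
So $U'$ has Gaussian decay, locally uniformly in $(u_0,q_0)$. Therefore the limits $L_\pm:=U(\pm\infty)$ exist, are continuous in $(u_0,q_0)$, and satisfy $|L_\pm{-}u_0|\leq K|q_0|$ with $K=\sqrt{\pi/\delta}/\alo$.

Put $w=U-L_\pm$ for $\pm y>0$ and $h=q\cdot w+\frac y4|w|^2$. Then $h(\pm\infty)=0$, and \eqref{eq:Product} holds on both half-lines with $f=q$ and $\lambda=0$. Integration gives \eqref{eq:I.Key}, namely
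\begin{equation}
\label{eq:Key}
\int_\R q\cdot U'\dd y+\frac14\|w\|^2=h(0^-)-h(0^+)=q_0\cdot(L_+{-}L_-).
\end{equation}
By \eqref{eq:Gauss}, the left-hand side is at least $\delta\|q\|^2\geq\kappa|q_0|^2$ with $\kappa=\delta\sqrt{2\pi\alo}$. For $\mu=K^2/\kappa$, the continuous map $F(u_0,q_0):=\big(L_-,\,\mu(L_+{-}L_-)\big)$ therefore satisfies
\[
F(u_0,q_0)\cdot(u_0,q_0)\geq|u_0|^2-K|u_0||q_0|+K^2|q_0|^2\geq\tfrac12\big(|u_0|^2+K^2|q_0|^2\big).
\]
By Lemma \ref{le:Tools}(i) it is onto, so we can choose $(u_0,q_0)$ such that $L_\pm=U_\pm$.

\STEP{Step 2. Estimates for $\alo>0$:}
The locally Lipschitz function $v:=W-y\,\ubar$ satisfies $v'=U-\ubar=w$, $v(0)=2q_0$, and
\begin{equation}
\label{eq:FirstOrder}
2z'=2q=v-y\,v' .
\end{equation}
As $h$ is nondecreasing on both half-lines and vanishes at $\pm\infty$, we have $yh\leq0$, whence
\begin{equation}
\label{eq:v.by.q}
|v|^2=|2q{+}yw|^2=4|q|^2+4yh\leq4|q|^2 .
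\end{equation}
In particular $v\in\rmH^1$, so $U$ is a stationary profile. By \eqref{eq:FirstOrder}, we can also apply \eqref{eq:Product} on both half-lines to $f=A(U)-A(\ubar)$ and $v$, with $\lambda=\frac12$. Integrating as before, we find
\begin{equation}
\label{eq:Key2}
\int_\R f\cdot v'\dd y+\frac34\|v\|^2=2q_0\cdot\big(A(U_+){-}A(U_-)\big).
\end{equation}
Monotonicity gives $q\cdot U'\geq\alo|U'|^2$ and $f\cdot v'\geq0$, so \eqref{eq:Key} and \eqref{eq:Key2} imply
\begin{equation}
\label{eq:TwoBounds}
\alo\|U'\|^2+\|v'\|^2\leq4|q_0|\Delta_\pm\qquad\text{and}\qquad\|v\|^2\leq3\,\aup|q_0|\Delta_\pm .
\end{equation}
On the other hand,
\[
4|q_0|^2=|v(0)|^2=\int_{-\infty}^0\!v\cdot v'\dd y-\int_0^\infty\!v\cdot v'\dd y\leq\|v\|\,\|v'\|\leq4\,\aup^{1/2}|q_0|\Delta_\pm .
\]
Thus $|q_0|\leq\aup^{1/2}\Delta_\pm$. Inserting this into \eqref{eq:Gauss}, \eqref{eq:v.by.q}, and \eqref{eq:TwoBounds} proves (a).

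\STEP{Step 3. Passage to $\alo=0$:}
For $\varepsilon\in{]0,1]}$ the map $A_\varepsilon=A+\varepsilon\,\mathrm{id}$ satisfies \eqref{eq:Cond} with the constants $\aup{+}\varepsilon$, $\varepsilon$, and $\delta/(1{+}2\varepsilon\delta)$. Indeed, for $B=\rmD A(u)$, expanding the square gives $\delta|Bw{+}\varepsilon w|^2\leq(1{+}2\varepsilon\delta)\,w\cdot(Bw{+}\varepsilon w)$.

Let $U_\varepsilon=\ubar+v_\varepsilon'$ be the profiles constructed above for $A_\varepsilon$. By (a), the $v_\varepsilon$ are bounded in $\rmH^1$, and the $z_\varepsilon=A_\varepsilon(U_\varepsilon)$ are uniformly Lipschitz and bounded in $\rmL^2_\loc$. Along a sequence $\varepsilon\to0$ we thus have $v_\varepsilon\rightharpoonup v$ in $\rmH^1$ and $z_\varepsilon\to z$ locally uniformly. With $U:=\ubar+v'$ and $q:=z'$, the linear relation \eqref{eq:FirstOrder} and the bounds \eqref{eq:Apriori} and \eqref{eq:Flux} persist in the limit. Moreover, for each $c\in\R^m$,
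\[
0\leq\big(z_\varepsilon{-}A_\varepsilon(c)\big)\cdot(U_\varepsilon{-}c)\ \rightharpoonup\ \big(z{-}A(c)\big)\cdot(U{-}c)\quad\text{in }\rmL^2_\loc .
\]
Outside one null set the limit is nonnegative for all rational $c$, and hence for all $c$. So $z=A(U)$ a.e.\ by Lemma \ref{le:Tools}(ii). Differentiating \eqref{eq:FirstOrder} and using $y\,\ubar'=0$ gives \eqref{eq:Weak}.

\STEP{Step 4. Uniqueness:}
For two stationary profiles $U_j=\ubar+v_j'$, set $w=v_1-v_2\in\rmH^1$ and $f=A(U_1)-A(U_2)\in\rmL^2$. Integrating \eqref{eq:Weak} once gives $f'+\frac y2w'=\frac12w+c$ with a constant $c\in\R^m$, so $f\in\rmH^1_\loc$. For $y\to\infty$ we have $(f{+}\frac y2w)'=w+c\to c$, and hence $f/y+w/2\to c$. This function is square integrable on ${]1,\infty[}$, which forces $c=0$.

Now \eqref{eq:Product} and $f\cdot w'\geq0$ show that $g=f\cdot w+\frac y4|w|^2$ satisfies $g'\geq\frac34|w|^2$. Since $g$ is monotone and $g/(1{+}|y|)$ is integrable, both limits $g(\pm\infty)$ vanish. Thus $g\equiv0$ and $w=0$.

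\STEP{Step 5. Integral relations:}
For $\delta>0$ the functions $v$, $q$, and $yv'=v-2q$ have Gaussian decay by \eqref{eq:Flux}. Hence $z(\pm\infty)=A(U_\pm)$, $\int_\R v'\dd y=0$, and $\int_\R v\dd y=-\int_\R yv'\dd y$. Consequently,
\[
-\int_\R y\,v'\dd y=\frac12\int_\R(v{-}yv')\dd y=\int_\R z'\dd y=A(U_+)-A(U_-),
\]
and (b) is proved.
\end{proof}

\section{Regularity of the profiles}
\label{se:Regular}

Let $z$ be the Lipschitz representative of $A(U)$, and let $W=v+y\,\ubar$. By \eqref{eq:FirstOrder} and \eqref{eq:Flux} we have, almost everywhere,
\begin{equation}
\label{eq:System}
W'=U,\qquad 2z'=W-yU,\qquad |y|\,|U{-}\ubar|\leq4\,\aup^{1/2}\Delta_\pm .
\end{equation}
As in \cite{MiS23}, regularity follows by inverting $A$ locally. This requires that $z$ stays in the range of $A$ at every point, and not just almost everywhere, which is left implicit in \cite{MiS23}. The next lemma supplies this fact. It can be skipped if $A$ has closed range, for instance if $\alo>0$.

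\begin{lemma}[Values of $z$]
\label{le:Range}
We have $z(y)\in A(\R^m)$ for every $y\in\R$.
\end{lemma}

\begin{proof}
Near any $y\neq0$ the function $U$ is essentially bounded by \eqref{eq:System}, and the claim follows from the continuity of $A$ and $z$. To treat $y=0$, note that $P=z+\frac y2W$ satisfies $P'=W$ and $P''=U$. Hence, for $r>0$,
\begin{gather*}
M(r):=\frac{P(r)-2P(0)+P(-r)}{r^2}=\int_{-r}^r\frac{r{-}|y|}{r^2}\,U(y)\dd y,\\
M'(r)=\frac2{r^3}\big(2z(0)-z(r)-z(-r)\big).
\end{gather*}
For $c\in\R^m$ we average $(z{-}A(c))\cdot(U{-}c)\geq0$ with the same weight. Since $|z(y){-}z(0)|\leq\|q\|_\infty|y|$, we obtain
\begin{equation}
\label{eq:Averaged}
\big(z(0){-}A(c)\big)\cdot\big(M(r){-}c\big)\geq-\|q\|_\infty\int_{-r}^r|U{-}c|\dd y\ \to\ 0\quad\text{for }r\to0 .
\end{equation}
If $M(r)$ has a cluster point $u\in\R^m$ for $r\to0$, then $z(0)=A(u)$ by Lemma \ref{le:Tools}(ii). Otherwise there are $r_j\to0$ with $|M(r_j)|\to\infty$ and $M(r_j)/|M(r_j)|\to\nu$. Then \eqref{eq:Averaged} gives $\nu\cdot A(c)\leq\nu\cdot z(0)$ for all $c$, and so $\nu\cdot z\leq\nu\cdot z(0)$ on $\R$. Thus $\nu\cdot M$ is nondecreasing, which contradicts $\nu\cdot M(r_j)\to+\infty$.
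\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}{\rm(c)}]
By Lemma \ref{le:Range} we can change $U$ on a null set so that $A\circ U=z$ everywhere. If $\rmD A(U(y_0))$ is invertible, then $A$ is a $\rmC^k$ diffeomorphism from an open neighborhood $N$ of $U(y_0)$ onto an open set. A fiber of $A$ that meets $N$ is a single point, because it is convex. Hence $U=(A|_N)^{-1}\circ z$ near $y_0$. So $U$ is continuous, and by \eqref{eq:System} it tends to $U_\pm$ and is bounded. Again by \eqref{eq:System}, $U\in\rmC^j$ implies $z\in\rmC^{j+1}$, and induction gives $U\in\rmC^k$.

Under the additional assumptions we have $\delta>0$, and $G=(\rmD A)^{-1}$ is $\rmC^{k-1}$ near the compact set $U(\R)\cup\{U_-,U_+\}$. Differentiating $U'=G(U)q$ and $q'=-\frac y2G(U)q$ and using \eqref{eq:Flux}, we obtain inductively $|U^{(j)}|+|q^{(j)}|\leq C(1{+}|y|)^j\ee^{-\delta y^2/4}$ for $1\leq j\leq k$.
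\end{proof}

\section{Comparison with the original formulation}
\label{se:Compare}

In \cite{MiS23} the a priori estimate is written with a smooth interpolant $\widetilde u_\pm$, which takes values in the segment from $U_-$ to $U_+$ and equals $\ubar$ for $|y|\geq\aup^{1/2}$. Any such function satisfies $\|\widetilde u_\pm{-}\ubar\|^2\leq2\,\aup^{1/2}\Delta_\pm^2$, so \eqref{eq:Apriori} yields
\begin{equation}
\label{eq:Original}
\alo\|U'\|^2+\|U{-}\widetilde u_\pm\|^2+\frac1{\aup}\big(\|v\|^2+\aup\|v'\|^2\big)\leq25\,\aup^{1/2}\Delta_\pm^2 .
\end{equation}
This is the estimate proved in \cite{MiS23}, now with a numerical constant. There the expression in parentheses is printed as $\|v\|_{\rmH^1}^2$. For $\aup\geq1$, \eqref{eq:Original} implies the bound with the unweighted $\rmH^1$ norm. For small $\aup$ the weight is necessary, see Example \ref{ex:Readings}(I).

The regularity statement in \cite{MiS23} assumes that $\rmD A(u)$ is invertible. It asserts $U\in\BC^0\cap\rmH^1_\loc$, and $U\in\BC^k$ if additionally $A\in\rmC^k$ and all $\rmD A(U(y))$ are invertible. Both assertions are contained in Theorem \ref{th:Main}(c). Example \ref{ex:Readings}(II) shows that the second one cannot be read without invertibility at $U_\pm$.

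\begin{example}[Two scalar profiles]
\label{ex:Readings}
(I) Let $A(u)=\beta u$ with $\alo=\aup=\beta>0$, and let $U_-\neq U_+$. The profile is an error function of $y/\sqrt\beta$, so $\|v'\|^2=c\,\beta^{1/2}\Delta_\pm^2$ with a number $c>0$. Hence $\aup^{-1}\|v'\|^2\leq C\,\aup^{1/2}\Delta_\pm^2$ fails for every fixed $C$ as $\beta\to0$.

(II) Let $\rho(y)=\ee^{-y^4}+\sigma(y)$, where $\sigma\geq0$ is even, continuous, and unbounded, with spikes so thin that $\int_y^\infty\eta\,\sigma(\eta)\dd\eta=o(\ee^{-y^4})$ for $y\to\infty$. Put
\[
U(y)=\int_0^y\rho(\eta)\dd\eta,\qquad q(y)=\int_y^\infty\frac\eta2\,\rho(\eta)\dd\eta>0,\qquad A'(U(y))=\frac{q(y)}{\rho(y)} .
\]
Since $q/\rho\to0$ for $|y|\to\infty$, the function $A'$ extends continuously by $0$ outside the bounded interval $U(\R)$. Its primitive $A$ satisfies \eqref{eq:Cond} with $\alo=0$ and $\aup=1/\delta=\max A'$, and $U$ is a stationary profile with flux $q$. Here $A'(U(y))>0$ for all $y\in\R$, but $U'=\rho$ is unbounded.
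\end{example}

\small
\begin{thebibliography}{GaM98}

\bibitem[Eva10]{Eva10}
L.~C. Evans: \emph{Partial Differential Equations}, 2nd ed. Amer. Math. Soc., Providence, 2010.

\bibitem[GaM98]{GaM98}
Th.~Gallay and A.~Mielke: Diffusive mixing of stable states in the Ginzburg--Landau equation. \emph{Comm. Math. Phys.} 199 (1998) 71--97.

\bibitem[MeZ21]{MeZ21}
B.~Melinand and K.~Zumbrun: Existence and behavior of steady solutions on an interval for general hyperbolic-parabolic systems of conservation laws. arXiv:2112.03995.

\bibitem[Min62]{Min62}
G.~J. Minty: Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962) 341--346.

\bibitem[MiS23]{MiS23}
A.~Mielke and S.~Schindler: Existence of similarity profiles for diffusion equations and systems. arXiv:2301.10360, version dated 5 April 2023.

\bibitem[Pan22]{Pan22}
E.~Yu. Panov: On the structure of weak solutions to the Riemann problem for degenerate nonlinear diffusion equation. arXiv:2210.16546.

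\bibitem[Sev85]{Sev85}
M.~Sever: Existence in the large for Riemann problems for systems of conservation laws. \emph{Trans. Amer. Math. Soc.} 292 (1985) 375--381.

\bibitem[Sha73]{Sha73}
L.~F. Shampine: Concentration-dependent diffusion. \emph{Quart. Appl. Math.} 30 (1973) 441--452.

\bibitem[vDP77]{vDP77}
C.~J. van Duyn and L.~A. Peletier: A class of similarity solutions of the nonlinear diffusion equation. \emph{Nonlinear Anal.} 1 (1977) 223--233.

\end{thebibliography}

\end{document}
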